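\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[mathscr]{euscript}
\setenumerate{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\Su}{\mathscr S}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{The second-order term in the codegree threshold for spanning surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgakopoulos, Haslegrave, Montgomery and Narayanan showed that minimum codegree $n/3+o(n)$ forces an $n$-vertex $3$-graph to contain a spanning triangulation of any fixed surface. They conjectured that, for the sphere, any codegree above $n/3$ is enough. We prove that for every surface the threshold is $n/3+\Theta(\log n/\log\log n)$. In particular, the conjecture is false, and it remains false if any constant is added to $n/3$.
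\end{abstract}
\maketitle

\section{Introduction}
By Dirac's theorem~\cite{dirac}, an $n$-vertex graph of minimum degree at least $n/2$ contains a spanning triangulation of the circle. This paper concerns the same question one dimension higher. A \emph{surface} is a connected closed $2$-manifold. A \emph{copy} of a surface $\Su$ in a $3$-graph $\HH$ is a set of edges, called its \emph{faces}, that generates a simplicial complex homeomorphic to $\Su$. The copy is \emph{spanning} if it covers every vertex. The \emph{minimum codegree} $\delta_2(\HH)$ is the least number of edges containing a pair of vertices.

Answering questions of Gowers and Conlon, Georgakopoulos, Haslegrave, Montgomery and Narayanan~\cite{GHMN} proved that $\delta_2(\HH)\ge n/3+\mu n$ forces a spanning copy of $\Su$, for any fixed $\Su$ and $\mu>0$ and all large $n$. They also found $3$-graphs of minimum codegree $\lfloor n/3\rfloor$ with no spanning sphere, and proposed that these are best possible.

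\begin{conjecture}[{\cite[Conjecture 5.1]{GHMN}}]\label{conj}
If $\HH$ is a $3$-graph on $n>3$ vertices and $\delta_2(\HH)>n/3$, then $\HH$ contains a spanning sphere.
\end{conjecture}

We determine the order of the error term, and it turns out to be unbounded. Throughout, we write
\[\lambda=\frac{\log n}{\log\log n}.\]

\begin{theorem}\label{main}
Let $\Su$ be a surface and let $n$ be sufficiently large. Then every $n$-vertex $3$-graph $\HH$ with $\delta_2(\HH)\ge n/3+10^5\lambda$ contains a spanning copy of $\Su$.

Moreover, there is an $n$-vertex $3$-graph $\HH$ with $\delta_2(\HH)\ge n/3+\lambda/100$ that contains no spanning copy of $\Su$.
\end{theorem}

The second half disproves Conjecture~\ref{conj} for every large $n$. The extremal examples in~\cite{GHMN} fail either for lack of connectivity or for lack of space, whereas ours fails for a topological reason. We start from three equal classes, with the triples inside a class and the triples meeting all three classes as edges. We then perturb this $3$-graph and add about $4k$ special vertices, which raises the codegree above $n/3$ by an amount linear in $k$. A spanning surface has to pass from one kind of triple to the other along a closed curve. We arrange that any such curve visits the special vertices in an order that cannot be drawn on a surface of small genus. This requires an auxiliary graph with degrees polynomial in $k$ and girth linear in $k$, so it is possible when $k^{\Theta(k)}\le n$.

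To our knowledge, neither bound of~\cite{GHMN} had been improved before, although related thresholds have been found. Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia~\cite{ILMPS} obtained the asymptotic supported codegree threshold for spanning spheres in every dimension. Allsop, Lamaison, Lang and Rathke~\cite{ALLR} obtained the asymptotic vertex degree threshold for spanning surfaces. Exact codegree thresholds for the weaker property of having a spanning tight component are known for $3$-graphs, by an argument of Mycroft (see~\cite{GHM}), and for $4$-graphs, by work of Di Braccio, Hearn, Lada, Neve and Zhang~\cite{DHLNZ}.

Section~\ref{s:prelim} lists the tools we use, and Section~\ref{s:overview} outlines the argument. Theorem~\ref{main} is proved in Section~\ref{s:proof}, and Section~\ref{s:conc} records what remains open.

\section{Preliminaries}\label{s:prelim}
For distinct vertices $x,y$ of a $3$-graph $\HH$, let $N(xy)=\{z:xyz\in\HH\}$. The \emph{link} $L(v)$ is the graph of pairs $xy$ with $vxy\in\HH$. To \emph{cone} a cycle with a vertex $v$ is to add the faces $vxy$ for all edges $xy$ of the cycle. Coning a cycle with two vertices, the \emph{apexes}, gives a sphere called a \emph{double pyramid}. To \emph{stack} a vertex on a triangle is to replace the triangle by the cone over its boundary.

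The following lemma combines Lemmas 4.4 and 4.7 of~\cite{GHMN}. Note that it only needs codegree $n/3$.

\begin{lemma}\label{colour}
For every $\e>0$ there is $0<\alpha<\e$ such that the following holds for all large $n$. If $\HH$ has $n$ vertices and $\delta_2(\HH)\ge n/3$, then all but at most $\e n^3$ edges of $\HH$ can be coloured so that
\begin{enumerate}
\item at most $\e n^4$ pairs of edges share two vertices and have different colours, and
\item for any two disjoint edges $e,f$ of the same colour, there are at least $\alpha n$ pairwise disjoint sets $A$, each of size at most $1/\alpha$, such that $A\cup e\cup f$ is the vertex set of a sphere having $e$ and $f$ as faces. \qed
\end{enumerate}
\end{lemma}

We use supersaturation~\cite{erdos,ES} in the following form.

\begin{theorem}\label{supersat}
For all $c>0$ and $a_1,\dots,a_r\in\mathbb N$ there is $c'>0$ such that the following holds for all large $n$. If $\mathcal T\subset[n]^r$ and $|\mathcal T|\ge cn^r$, then there are at least $c'n^{a_1+\dots+a_r}$ choices of disjoint sets $A_1,\dots,A_r$ with $|A_i|=a_i$ and $A_1\times\dots\times A_r\subset\mathcal T$. \qed
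\end{theorem}

We also need Kahn's form~\cite{kahn} of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}\label{kahn}
For all $K\in\mathbb N$ and $\eta>0$ there is $\theta>0$ with the following property. Suppose that the edges of a $K$-uniform hypergraph have non-negative weights, such that the edges containing any vertex have total weight at most $1$, and those containing any pair have total weight at most $\theta$. Then there is a matching whose size is at least $1-\eta$ times the total weight. \qed
\end{theorem}

Finally, a graph with at most $n$ vertices and average degree at least $4$ has a subgraph of minimum degree at least $3$, and hence a cycle of length $O(\log n)$.

\section{Overview of the strategy}\label{s:overview}
Two disjoint surfaces with faces of the same colour can be joined by a short tube, by Lemma~\ref{colour}. To join different colours we need a \emph{bridge}, meaning a small sphere with faces of both colours. When the codegree is $n/3+D$, any three neighbourhoods overlap in about $D$ vertices. In Section~\ref{s:bridges} we show that, as soon as $D\to\infty$, this gives enough bridges to connect a set of colours which reaches almost every vertex.

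Section~\ref{s:cover} turns such a set of colours into a spanning surface, unless one of two things goes wrong. We use the absorbing method~\cite{RRS} as in~\cite{GHMN}, from which we also take the absorbers and the idea of stacking on double pyramids. The almost-covering step is done here by linear programming duality.

The first obstacle is a set of about $2n/3$ vertices containing almost no usable pairs. Section~\ref{s:space} handles this by an exact embedding, again needing only $D\to\infty$. The second obstacle is a single vertex that our colours do not reach. This forces $\HH$ to resemble the three-class example above, which is treated in Section~\ref{s:tri}. There, an entropy form of the Moore bound (compare~\cite{AHL}) shows that $O(\lambda)$ special vertices already create a bridge, matching the construction.

\section{Proof of the main result}\label{s:proof}

\subsection{The construction}
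We begin with the second half of Theorem~\ref{main}.

\begin{proposition}\label{lower}
Let $n$ be large and $k=\lfloor\lambda/50\rfloor$. There is an $n$-vertex $3$-graph $\HH$ with $\delta_2(\HH)\ge n/3+2k/3-3$ that has no spanning copy of any surface of Euler characteristic at least $1-k$.
\end{proposition}

\begin{proof}
Let $m=4k$ and $t=\lfloor(n-m-1)/3\rfloor$. The vertices are the \emph{hubs} $v,u_1,\dots,u_m$ and three \emph{classes} $X,Y,Z$, each of size $t$ or $t+1$. Divide each class into \emph{cells} of size $k$ or $k+1$. A pair in $X\cup Y\cup Z$ is \emph{green} if its ends lie in different classes or in the same cell, and \emph{red} otherwise.

Choose $mq$ disjoint subsets of $X\cup Y$ of size $3k$, called \emph{cores}, where $q=\lceil t/12k^2\rceil$. Give each index $i\in[m]$ to $q$ of them. We need a bipartite graph $I$ between $Z$ and the cores, with no cycle of length at most $20k$, in which each $z\in Z$ is adjacent to exactly one core of each index. We build $I$ greedily, keeping its maximum degree at most $36k^2$. When we seek a core of index $i$ for $z$, at most $q/2$ candidates already have degree $36k^2$, and at most $(36k^2)^{20k+1}=n^{4/5+o(1)}<q/2$ are within distance $20k$ of $z$. So a suitable core exists.

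The edges of $\HH$ are the following triples:
\begin{enumerate}[label=(\arabic*)]
\item three vertices spanning three green pairs (\emph{green triples});
\item three vertices spanning three red pairs, or a red pair together with any hub;
\item any two hubs together with a vertex of $X\cup Y$;
\item $vu_iz$, for $i\in[m]$ and $z\in Z$;
\item $u_izw$, where $z\in Z$ and $w$ lies in the core of index $i$ adjacent to $z$ (\emph{ties}).
\end{enumerate}
A green pair has codegree at least $t+2(k-1)$, and a red pair at least $t-2(k+1)+m+1$. Two hubs have codegree at least $2t$. A hub and a non-hub lie in at least $t-k-1$ edges of type (2), and in at least $3k$ edges of types (3)--(5). Thus $\delta_2(\HH)\ge t+2k-2\ge n/3+2k/3-3$.

Suppose that $T$ is a spanning surface in $\HH$ with Euler characteristic $\chi\ge1-k$. Apart from green triples, a green pair lies in at most one edge of $\HH$, which is a tie. So every tie in $T$ is adjacent to a green face along its green pair.

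First suppose that $T$ has no green face, and hence no tie. Then $T$ has both faces that meet $Z$ and faces that avoid $Z$. The pairs lying in one face of each kind form a non-empty graph with all degrees even. But every such pair has the form $vu_i$, and a star has no such subgraph.

So $T$ has a green face. Take the union of the other faces, and split any vertices at which it is pinched, to obtain a compact surface with boundary. Let $\Sigma$ be its component containing $v$, and let $\gamma$ be a boundary circle of $\Sigma$. Each edge of $\gamma$ lies in a unique tie, and we label it with the hub of that tie. Consecutive edges of $\gamma$ with the same label $u_i$ are consecutive on the link cycle of $u_i$ in $T$. A run of such edges cannot cover this whole cycle, since then $\Sigma$ would consist of the ties at $u_i$ and would miss $v$.

Hence $\gamma$ splits into $s\ge2$ maximal runs, each of which is a path with distinct ends. These ends lie in $Z$, since all ties at a vertex of $X\cup Y$ have the same hub. Each run uses a single core, and consecutive runs use different cores. So $I$ has a non-backtracking closed walk of length $2s$, which gives $s>10k$.

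Now cap each boundary circle of $\Sigma$ with a disc. Since $\Sigma$ embeds in $T$, the resulting surface has Euler characteristic at least $\chi$. From a point $o$ in the disc capping $\gamma$, draw one arc through each run to its hub. This embeds a connected bipartite multigraph with $s$ edges and at most $m+1$ vertices. Consecutive arcs at $o$ lead to different hubs, so every facial walk has length at least $4$. Euler's formula gives $m+1-s+s/2\ge\chi$. Thus $s\le 2(m+1-\chi)\le10k$, a contradiction.
\end{proof}

\subsection{Colours and bridges}\label{s:bridges}
Fix $\Su$ and let $D=10^5\lambda$. Suppose that the first half of Theorem~\ref{main} fails for arbitrarily large $n$. Take a sequence of values $\e\to0$. For each of them, take $\alpha$ from Lemma~\ref{colour} and a counterexample $\HH$, with $n$ as large as we wish in terms of $\alpha$, and colour $\HH$ using the lemma. From now on, asymptotic notation refers to this sequence, and we pass to subsequences freely. \emph{Almost all} means all but an $o(1)$ proportion. We write $A\approx B$ if two vertex sets differ in $o(n)$ elements.

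The neighbourhoods of any three pairs have total size at least $n+3D$. Therefore
\begin{equation}\label{overlap}
\text{two of them share at least $D$ vertices, and at least $3D/2$ vertices lie in two or more.}
\end{equation}

By Lemma~\ref{colour}(a), almost every pair has one colour on all but $o(n)$ of the edges containing it, and we give the pair this colour. Almost all edges then have the same colour as their three pairs. Discard the pairs that lie in too many exceptional edges, and then the vertices that lie in too many discarded pairs. This leaves \emph{good vertices}, and \emph{good pairs} of good vertices, with the following properties.
\begin{enumerate}[label=\textbf{G\arabic*}]
\item\label{G1} Almost all vertices are good, and each good vertex forms a good pair with all but $o(n)$ vertices.
\item\label{G2} If $uv$ is a good pair of colour $i$, then for all but $o(n)$ vertices $w\in N(uv)$, the edge $uvw$ has colour $i$, and $uw$ and $vw$ are good pairs of colour $i$.
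\end{enumerate}
We ignore colours that appear on no good pair. By \ref{G2}, a vertex in one good pair of colour $i$ is in at least $(1/3-o(1))n$ of them. Hence each colour has $\Omega(n^3)$ edges and there are at most nine colours. We may assume that the set of colours is fixed.

Consider the triples $(x,y,z)$ such that $xy$ and $xz$ are good pairs of colours $i\ne j$ respectively, and $|N(xy)\cap N(xz)|\ge\sqrt D$. We may assume that their number is either $\Omega(n^3)$ or $o(n^3)$. In the first case we call $i$ and $j$ \emph{close}.

\begin{lemma}\label{bridge}
There are vertex-disjoint spheres, one for each pair $\{i,j\}$ of close colours, such that the sphere for $\{i,j\}$ has $O(\log n)$ vertices and has faces of colours $i$ and $j$.
\end{lemma}

\begin{proof}
For each close pair $\{i,j\}$, use \ref{G2} and averaging to choose vertices $y_0,z_0$ such that $\Omega(n^3)$ of the triples above have $xyy_0$ of colour $i$ and $xzz_0$ of colour $j$. We can make all these vertices distinct. Distribute the remaining vertices at random among disjoint sets $P_{ij},Q_{ij}$, two for each close pair, using each set with probability $1/100$. With high probability the following holds for every close pair, where we drop the subscripts. There is a set $\mathcal T\subset P\times Q\times Q$ of at least $cn^3$ of the triples just described, each satisfying $|N(xy)\cap N(xz)\cap Q|\ge\sqrt D/200$. Here $c>0$ is a small constant.

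A \emph{star} is a triple $(w,y,z)$ of distinct vertices of $Q$. Its \emph{leaves} are the vertices $x$ with $(x,y,z)\in\mathcal T$ and $w\in N(xy)\cap N(xz)$. Choose $s=\lfloor cn/10\rfloor$ disjoint stars in turn, each with as many leaves as possible. Let $\ell$ be the sum of their numbers of leaves.

Some pair $(y,z)$ of unused vertices extends to at least $0.4cn$ triples of $\mathcal T$. So the stars $(w,y,z)$ with $w\in Q$ have $\Omega(n\sqrt D)$ leaves in total. By the greedy choice, the used vertices $w$ contribute at most $3\ell$ to this total, and each unused $w$ contributes at most $\ell/s$. Hence $\ell=\Omega(n\sqrt D)$.

The incidence graph between $P$ and the chosen stars therefore has a cycle of length $O(\log n)$. Suppose that this cycle visits $x_r$, $(w_r,y_r,z_r)$, $x_{r+1}$ in turn, with cyclic indices. For each $r$, join both $x_r$ and $x_{r+1}$ to every edge of the path $y_0y_rw_rz_rz_0$. These faces belong to $\HH$ and form the required sphere.
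\end{proof}

The next lemma is a robust version of Mycroft's argument for tight components (see~\cite{GHM}).

\begin{lemma}\label{component}
The closeness graph on the colours has a component $\Gamma$ such that almost every vertex lies in a good pair whose colour is in $\Gamma$.
\end{lemma}

\begin{proof}
Let the \emph{palette} of a good vertex be the set of components represented among its good pairs. Only $o(n)$ palettes have three or more elements. Otherwise there are $\Omega(n^4)$ choices of pairs $xy,xz,xw$ from three different components, and~\eqref{overlap} makes two colours from different components close. In the same way, only $o(n^3)$ triangles have their pairs in three different components.

The palettes used by $\Omega(n)$ vertices therefore have size at most two, and they pairwise intersect by \ref{G1}. If they had no common element, they would have the form $\{1,2\},\{2,3\},\{1,3\}$. This would give $\Omega(n^3)$ triangles of the kind just excluded.
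\end{proof}

\subsection{From colours to spanning surfaces}\label{s:cover}
Given a set $\Gamma$ of colours, call an edge or a good pair \emph{green} if its colour is in $\Gamma$.

\begin{lemma}\label{cover}
Let $\Gamma$ be a set of colours, and let $\FF$ be a family of disjoint spheres, each with a green face, that have at most $\sqrt n$ vertices in total. Suppose that the following hold for some constant $\sigma>0$.
\begin{enumerate}
\item Almost every vertex lies in a green pair.
\item The graph on $\Gamma$ in which two colours are adjacent when a sphere of $\FF$ has faces of both is connected.
\item Every vertex not covered by $\FF$ has at least $\sigma n^2$ green pairs in its link.
\item Every set of at least $(2/3-\sigma)n$ vertices contains at least $\sigma n^2$ green pairs.
\end{enumerate}
Then $\HH$ contains a spanning copy of $\Su$.
\end{lemma}

\begin{proof}
Choose $\theta\ll1/K\ll\eta\ll\rho\ll\gamma\ll\alpha$, depending only on $\alpha$, with $K=6m+2$ for an integer $m$. Recall that $\alpha=o(1)$, and that $n$ is large in terms of all these parameters.

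Suppose that two disjoint surfaces have faces $e$ and $f$ of the same colour. Add a sphere from Lemma~\ref{colour}(b) that meets them only in $e\cup f$, and delete $e$ and $f$. This gives their connected sum, and we call the operation \emph{merging}.

\smallskip\noindent\textbf{Build absorbers.}
An \emph{absorber} for $w$ is a double pyramid with green faces and apexes $t_1,t_2$, whose cycle is $x_1y_1x_2y_2x_3y_3$, such that every $x_iy_j$ lies in $L(w)$. It can absorb $w$: replace the faces $t_1x_1y_1$, $t_1y_1x_2$, $t_1x_2y_2$ by the face $t_1x_1y_2$ and the cone of $w$ over $x_1y_1x_2y_2$. By (c), \ref{G2} and Theorem~\ref{supersat}, every vertex not covered by $\FF$ has $\Omega(n^8)$ absorbers.

Sample $\gamma n$ random $8$-tuples. Discard those that are not absorbers, that meet $\FF$, or that meet another tuple. The expected number of intersections is $O(\gamma^2n)$. So, by Chernoff's and Markov's inequalities, we may assume that each vertex not covered by $\FF$ keeps at least $\gamma^2n$ absorbers.

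Every surface has a $3$-partite triangulation, obtained by barycentric subdivision. Theorem~\ref{supersat} therefore gives a monochromatic green copy of $\Su$, and octahedra of each colour, avoiding any $o(n)$ given vertices. Merging with such an octahedron turns one face of its colour into seven. By (b), we can thus merge this copy of $\Su$, the spheres of $\FF$ and the absorbers into one copy $T$ of $\Su$ with $O(\gamma n/\alpha)$ vertices. We do this so that $T$ has a spare face of every colour in $\Gamma$, and we never use an absorber's faces at $t_1$ for merging.

\smallskip\noindent\textbf{Choose a reservoir.}
Put each vertex outside $T$ into a set $R$ with probability $\rho$. By Chernoff's inequality, we may assume that $|R|\le2\rho n$, and that for any two disjoint edges of the same colour, at least $\eta n$ of the sets $A$ from Lemma~\ref{colour}(b) lie in $R$. Call a sphere \emph{suitable} if it has $K$ vertices, avoids $T$ and $R$, and has two green faces of the same colour. Merging a suitable sphere into $T$ preserves a spare face of each colour. Since $n/(K\alpha)<\eta n$, any family of disjoint suitable spheres can be merged into $T$ using vertices of $R$.

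It now suffices to cover all but $3\eta n$ vertices outside $T\cup R$ by disjoint suitable spheres. Indeed, fewer than $\gamma^2n$ vertices then remain after merging, and these can be absorbed one by one.

\smallskip\noindent\textbf{Cover atypical vertices.}
Call a vertex \emph{atypical} if it lies in no green pair. Suppose that at least $\eta n$ atypical vertices are still uncovered. By (c), there are $\Omega(\eta n^4)$ quadruples $(w,x,y,t)$ of available vertices with $w$ atypical, $wxy\in\HH$, and $xyt$ an edge of one fixed green colour. Theorem~\ref{supersat} gives a suitable double pyramid with two $y$'s as apexes, whose cycle alternates between $w$'s and $x$'s, except that one $w$ is replaced by a $t$. Repeating this covers all but $\eta n$ atypical vertices, and uses $o(n)$ vertices by (a). Let $U$ be the set of remaining vertices outside $T\cup R$ that are not atypical, so that $|U|=(1-o(1))n$.

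\smallskip\noindent\textbf{Cover almost all of $U$.}
Let $\mathcal K$ be the family of vertex sets of suitable spheres in $U$. By Theorem~\ref{kahn}, it is enough to weight $\mathcal K$ as in that theorem with total weight at least $(|U|-\eta n)/K$. If this is impossible, then duality gives non-negative functions $\phi$ on the vertices of $U$ and $\psi$ on the pairs of $U$ such that
\begin{equation}\label{dual}
\sum_u\phi(u)+\theta\sum_p\psi(p)<|U|-\eta n,\qquad \sum_{u\in S}\phi(u)+\sum_{p\subset S}\psi(p)\ge K\quad\text{for all }S\in\mathcal K.
\end{equation}
At most $K^2n/\theta$ pairs have $\psi(p)\ge K^{-2}$. So at most $K^2n^{K-1}/\theta$ members of $\mathcal K$ have $\phi$-weight below $K-1$. This has two consequences inside $U$.
\begin{enumerate}[label=(\roman*)]
\item At most $\eta^5n^2$ green pairs $uu'$ satisfy $\phi(u)+\phi(u')\le2-\eta^2$.
\item At most $\eta^5n^3$ triples $(b,u,u')$ both satisfy $4\phi(b)+\phi(u)+\phi(u')\le6-\eta^2$ and have at least $n/10$ vertices $u''$ for which $buu'$, $buu''$ and $bu'u''$ are green edges.
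\end{enumerate}
Indeed, suppose that one of these fails. Fewer than $n/20$ vertices have $\phi>20$, so we can extend each offending tuple in $\Omega(n)$ ways by a vertex $u''$ with $\phi(u'')\le20$. In case (i) we require $uu'u''$ to be a green edge. Keep the most popular class of tuples after rounding $\phi$ to multiples of $\eta^2/100$, and apply Theorem~\ref{supersat}. In case (i), we obtain double pyramids whose cycles alternate between $3m$ vertices $u$ and $3m$ vertices $u'$, with two vertices $u''$ as apexes. In case (ii), we obtain double pyramids of the same kind on cycles of length $2m$, with a vertex $b$ stacked on each of the $4m$ faces. Either way, we get at least $c(\eta,K)n^K$ members of $\mathcal K$ of weight at most $(K-2)(1-\eta^2/10)+40<K-1$, a contradiction.

Let $1-t$ be the $\lceil\eta^2n\rceil$-th smallest value of $\phi$. By~\eqref{dual}, we have $t>\eta/2$. Choose $b$ with $\phi(b)\le1-t$ that lies in at most $\eta^2n$ of the pairs in (i) and begins at most $\eta^2n^2$ of the triples in (ii). Let $N$ be the set of $u\in U$ with $bu$ green. Then $|N|\ge(1/3-o(1))n$, and all but $\eta^2n$ vertices of $N$ have $\phi\ge1+t-\eta^2$. If $|N|\ge5n/9$, then $\sum_U(\phi-1)\ge tn/9-O(\eta^2n)>0$, contrary to~\eqref{dual}.

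So $|N|<5n/9$. Consider the graph on $N$ of pairs $uu'$ for which $buu'$ is a green edge. By \ref{G2} it has minimum degree at least $(1/3-o(1))n$, so each of its edges lies in at least $n/10$ triangles. Thus all but $\eta^2n^2$ of its edges satisfy $\phi(u)+\phi(u')\ge2+4t-\eta^2$. Delete the exceptional edges, and the $O(\eta^2n)$ vertices meeting more than $n/100$ of them. What is left has a Hamilton cycle by Dirac's theorem, so
\[\sum_N(\phi-1)\ge2t|N|-O(\eta^2n).\]
By (i) and (d), the set $B=\{u\in U:\phi(u)<1-t/2\}$ has fewer than $(2/3-\sigma)n$ vertices. Therefore
\[\sum_U(\phi-1)\ge2t|N|-\frac t2(n-|N|)-\frac t2|B|-O(\eta^2n)\ge\Big(\frac\sigma2-o(1)\Big)tn-O(\eta^2n)>0,\]
which again contradicts~\eqref{dual}.
\end{proof}

\subsection{The space barrier}\label{s:space}

\begin{lemma}\label{space}
Suppose that $V(\HH)$ is partitioned into sets $A$ and $B$ with $|A|=(1/3+o(1))n$. Suppose also that for almost all $(a,b,b')\in A\times B\times B$ we have $N(ab)\approx A$ and $|N(ab)\cap N(bb')|<\sqrt D$. Then $\HH$ contains a spanning copy of $\Su$.
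\end{lemma}

\begin{proof}
Let $\beta=10^{-4}$. Let $A^*$ consist of the vertices whose link has at least $\beta n^2$ pairs between $A$ and $B$, and let $B^*$ consist of all other vertices. Then $A^*\approx A$ and $B^*\approx B$. Summing degrees over $A$ shows that the link of each vertex of $B^*$ contains all but a $10\beta$ proportion of the pairs in $A$.

For almost all pairs $aa'$ in $A$, the set $N(aa')$ contains all but $o(n)$ vertices of $B$; call these pairs \emph{nice}. Almost all vertices of $A\cap A^*$ form nice pairs with all but $o(n)$ vertices of $A$; call these vertices \emph{ordinary}.

A \emph{plug} is a surface in $\HH$ with one boundary component, which is a triangle of nice pairs on ordinary vertices. If its interior has $i$ vertices in $A^*$ and $j$ in $B^*$, its \emph{gain} is $j-2i-1$. Our first aim is to find disjoint plugs, with $o(n)$ vertices and total gain
\[s=|B^*|-2|A^*|+4=o(n),\]
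that cover every non-ordinary vertex of $A^*$. One of them will be $\Su$ minus a disc, and the others will be discs. There are four types, each of which can be chosen with its unspecified vertices avoiding any given $o(n)$ vertices.
\begin{enumerate}
\item Take a fixed triangulation of $\Su$, remove one face, and stack a vertex on every other face. A random embedding, with the old vertices in $A$ and the new ones in $B$, is a plug with high probability. Its gain $s_0$ is a constant.
\item Let $w\in A^*$. By Theorem~\ref{supersat}, $L(w)$ has $\Omega(n^6)$ cycles $a_1b_1a_2b_2a_3b_3$ alternating between $A$ and $B$. For almost all of them, coning with $w$ and adding the three faces $a_ib_ia_{i+1}$ gives a plug of gain $0$.
\item Take random $a_1,a_2,a_3,w\in A$, and cone each of the cycles $a_1wa_2$ and $a_1wa_2a_3$ with a random vertex of $B$. With high probability this is a plug of gain $-1$.
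\item Call a pair $bw\subset B^*$ \emph{useful} if $|N(bw)\cap A|\ge n/6$. Take random $a_1,a_2\in N(bw)\cap A$ and $a_3\in A$. With probability at least $1/2$, the faces $bwa_1$, $bwa_2$, $ba_1a_2$, $wa_1a_3$, $wa_2a_3$ form a plug of gain $1$.
\end{enumerate}
We use one plug of type (a), and one of type (b) for each non-ordinary vertex of $A^*$. If $s\le s_0$, we add $s_0-s$ plugs of type (c).

If $s>s_0$, we need $s-s_0$ disjoint useful pairs, which we select before choosing any plugs. Let $d=\lfloor n/3+D\rfloor-|A^*|$. Since $s=n-3|A^*|+4$, we have $D/2\le d=o(n)$ and $s-s_0\le3d$. Every pair has at least $d$ neighbours in $B^*$.

For almost all $(a,b)\in A\times B$, fewer than $d/2$ vertices $w\in N(ab)$ satisfy $|N(bw)\cap B|\ge n/6$. Otherwise, averaging would give $|N(ab)\cap N(bb')|\ge d/20>\sqrt D$ for at least a ninth of all $b'\in B$. So almost every $b\in B$ lies in at least $d/2$ useful pairs, and we choose $\lceil d/2\rceil$ of them. A vertex of $B^*$ forms useful pairs with at most $6\beta n$ vertices of $B$. The chosen pairs thus form a graph with at least $dn/7$ edges and maximum degree at most $7\beta n$. This graph has a matching of size $3d$, and we obtain the required plugs.

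Let $A'$ and $B'$ be the sets of vertices of $A^*$ and $B^*$ that are not interior to any plug, and let $N=|A'|$. Consider the sphere on $[N]$ with faces $\{1,2,3\}$, $\{N-2,N-1,N\}$, and $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$ for $1\le i\le N-3$. It has $2N-4$ faces and maximum degree $6$. Place $A'$ on its vertices in random order. By Azuma's inequality, we may assume that only $o(n)$ edges of this sphere are not nice, and that for each $w\in B'$ at most $40\beta N$ of them lie outside $L(w)$.

Using $o(n)$ transpositions, move the boundaries of the plugs onto faces of the form $\{10j,10j+1,10j+3\}$. Any edge that is not nice now has an end outside the plugs. Since all vertices of $A'$ are ordinary, we can swap this end with another vertex outside the plugs so that all edges at both positions become nice. After $o(n)$ such swaps, every edge is nice.

Replace the chosen faces by their plugs. By the choice of $s$, exactly $|B'|$ triangles remain. Each of them can be stacked by almost every vertex of $B'$, and each vertex of $B'$ can be stacked on more than half of them. Hall's theorem matches the triangles with $B'$, and stacking accordingly gives a spanning copy of $\Su$.
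\end{proof}

\subsection{Three classes}\label{s:tri}

\begin{lemma}\label{three}
Suppose that $V(\HH)$ has a partition into three parts of size $(1/3+o(1))n$ such that, with $o(n^3)$ exceptions, a triple is an edge exactly when it lies inside one part or meets all three. Then $\HH$ contains a spanning copy of $\Su$.
\end{lemma}

\begin{proof}
Almost all edges have the same colour as their three pairs. Hence almost all pairs inside the $i$th part have a single colour $a_i$, and almost all pairs between parts have a single colour $g$. Shrink the sets of good vertices and pairs slightly, keeping \ref{G1} and \ref{G2}, and let $V_1,V_2,V_3$ be the \emph{classes} of good vertices. We may then assume the following, whenever $\{i,j,l\}=\{1,2,3\}$. Every good pair in $V_i$ has colour $a_i$ and neighbourhood $\approx V_i$. Every good pair between $V_i$ and $V_j$ has colour $g$ and neighbourhood $\approx V_l$.

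Conditions (a) and (d) of Lemma~\ref{cover} hold for any $\Gamma$ containing $g$, and also for $\Gamma=\{a_1,a_2,a_3\}$. Condition (c) holds for $\Gamma=\{g,a_i\}$, since every link has $\Omega(n^2)$ pairs meeting $V_i$. So we are done unless, for each $i$,
\begin{equation}\label{nobridge}
\text{no sphere on at most $\sqrt n$ vertices has faces of both colours $g$ and $a_i$.}
\end{equation}
We assume this from now on. In particular $g\ne a_i$, and by Lemma~\ref{bridge} the colours $g$ and $a_i$ are not close.

\smallskip\noindent\textbf{Classify the vertices.}
Let $\xi=10^{-4}$. By \emph{most} of a class we mean all but at most $20\xi n$ of its vertices. For any vertex $w$, call $x\in V_i$ \emph{inner} for $w$ if $N(wx)$ has at least $\xi n$ vertices in $V_i$. Call it \emph{outer} for $w$ if $N(wx)$ has at least $\xi n$ vertices in the other two classes. If $x$ is not outer, then $N(wx)$ contains all but $2\xi n$ vertices of $V_i$.

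A set $\{p,q\}$, where $p=q$ is allowed, is a \emph{spine} if there are at least $\xi n$ good vertices $x$ that are outer for $p$ and inner for $q$, and that also lie in $N(pq)$ if $p\ne q$.

\begin{claim}
Some set $W$ of $O(1)$ vertices meets every spine.
\end{claim}

\begin{poc}
Given a spine, averaging gives $x^*\in V_i$ and $y\in V_j$, for some $i\ne j$, such that the path $ypqx^*$ (or $ypx^*$) lies in the links of at least $\xi^3n/2$ vertices of $V_i$. We can choose $x^*$ and $y$ to avoid any bounded set.

Suppose that there is a large constant number of disjoint spines. Then two disjoint such paths, with the same $i$ and $j$, lie in $\Omega(n)$ common links. Choose two of these link vertices, $x$ and $x'$, that form good pairs with all four ends of the paths. Join the two ends in $V_i$ through a new vertex of $V_i$, and the two ends in $V_j$ through a new vertex of the third class. By \ref{G2}, we can do this so that the resulting cycle, with apexes $x$ and $x'$, is a double pyramid contradicting~\eqref{nobridge}. So we may take $W$ to be the union of a maximal family of disjoint spines.
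\end{poc}

Let $w\notin W$. Then fewer than $\xi n$ vertices are both inner and outer for $w$. If at least $2\xi n$ vertices of $V_i$ are not outer, then counting their non-neighbours in $L(w)$ shows that at most $4\xi n$ vertices of $V_i$ are not inner. So one of two things happens:
\begin{itemize}
\item all but $5\xi n$ vertices of $V_i$ are inner and not outer, in which case $V_i$ is an \emph{inner class} of $w$; or
\item all but $3\xi n$ vertices of $V_i$ are outer and not inner, in which case $V_i$ is an \emph{outer class} of $w$.
\end{itemize}
There cannot be exactly two inner classes. The outer class would send at least $n^2/10$ edges of $L(w)$ to them, while they send at most $11\xi n^2$ back.

Partition the vertices outside $W$ as follows. Let $U_0$ contain those with no inner class, let $E$ contain those with three, and for $i\in[3]$ let $U_i$ contain those whose only inner class is $V_i$. Write $U=U_1\cup U_2\cup U_3$. Then $V_i\setminus W\subset U_i$, so $|E|=o(n)$.

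If $V_i$ is outer for $p\notin W$ and inner for $q\notin W$, then $|N(pq)\cap V_i|\le9\xi n$, since $\{p,q\}$ is not a spine. With the codegree condition, this gives the first three properties below. The fourth is immediate from the definitions.
\begin{enumerate}[label=\textbf{S\arabic*}]
\item\label{S1} If $p\in U_i$, $q\in U_j$ and $\{i,j,l\}=\{1,2,3\}$, then $N(pq)$ contains most of $V_l$.
\item\label{S2} If $v\in E$ and $p\in U_i$ with $i\in[3]$, then $N(vp)$ contains most of $V_i$.
\item\label{S3} One of $E$ and $U_0$ is empty.
\item\label{S4} If $p\in U_i\cup E$ with $i\in[3]$, then for most $x\in V_i$ the set $N(px)$ contains most of $V_i$.
\end{enumerate}
Call a pair in $U$ an \emph{outer pair} if it joins two different sets $U_i$, or if it lies in one $U_i$ and has at least $\xi n$ neighbours in the two classes other than $V_i$.

\begin{claim}\label{fill}
Let $C$ be a cycle of length $O(\log n)$ that either consists of outer pairs, or alternates between $E$ and $U_i$ for some $i\in[3]$. Then $C$ bounds a disc in $\HH$ with no chords of $C$ and with $O(|C|)$ interior vertices, which can be chosen to avoid any given $\sqrt n$ vertices. The disc has a face of colour $g$ in the first case, and of colour $a_i$ in the second.
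\end{claim}

\begin{poc}
To \emph{push} a subpath of the current cycle is to join its edges to a new good vertex outside $W$, and then reroute the cycle through that vertex.

In the first case, begin by pushing each edge that lies inside some $U_i$ through another class. From now on \ref{S1} applies to every edge. A vertex whose two neighbours lie in the same $U_i$ can be replaced, by a push, with a vertex of the remaining class. If a vertex of $U_3$ has neighbours in both $U_1$ and $U_2$, then pushing one of its edges first puts its neighbours in the same set. So we can make the cycle alternate between $U_1$ and $U_2$. Pushing a path of four edges through $V_3$, and then replacing the new vertex, shortens the cycle by two. When the length is four, cone the cycle with a vertex of $V_3$.

In the second case, the neighbourhood of each edge contains most of $V_i$, by \ref{S2}. By \ref{S4}, we can push paths of three edges through $V_i$ so that all new pairs have the same property. When the length is four, cone the cycle in the same way.

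In both cases, finish by replacing the last face with the other seven faces of an octahedron. By \ref{S1} or \ref{S4}, together with \ref{G1} and \ref{G2}, its three new vertices can be chosen one at a time so that they form an edge of the required colour.
\end{poc}

\smallskip\noindent\textbf{Rich vertices.}
For $v\in E\cup W$, let $Q_v$ be the graph of outer pairs in $L(v)$. Call $v$ \emph{rich} if, for some $i$, at least half of the vertices of $V_i$ have degree at least $D/10$ in $Q_v$. Let $M=\lceil20\lambda\rceil$.

\begin{claim}\label{fewrich}
Fewer than $3M$ vertices of $E$ are rich.
\end{claim}

\begin{poc}
Otherwise there are $v_1,\dots,v_M\in E$ that are rich for the same class, say $V_1$. Independently put each vertex of $U$ into $R_0$ with probability $1/2$, or into one of $R_1,\dots,R_M$ with probability $1/2M$ each. Let $P=R_0\cap V_1$, and for $j\in[M]$ say that the vertices of $R_j$ have \emph{index} $j$.

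For each $x\in P$ and $j\in[M]$, join $x$ to one of its $Q_{v_j}$-neighbours in $R_j$, if it has any. Call the resulting bipartite graph $B$. A vertex of degree at least $D/10$ in $Q_{v_j}$ has no such neighbour with probability at most $\exp(-D/20M)<1/100$. So we may assume that $B$ has at least $Mn/13$ edges.

Choose $x_0\in P$ uniformly at random, and define $x_1,\dots,x_M$ in turn. If $x_{j-1}$ has a $B$-neighbour $w$ of index $j$, let $x_j$ be a uniformly random $B$-neighbour of $w$. Otherwise let $x_j=x_{j-1}$. Each $x_j$ is uniform on $P$. By convexity, the entropy of $(x_1,\dots,x_M)$ given $x_0$ is therefore
\[\frac1{|P|}\sum_{w\notin R_0}d_B(w)\log d_B(w)\ge\frac M{13}\log\frac M{13}>\log n.\]
So two different outcomes have the same $x_0$ and the same $x_M$.

Deleting idle steps gives two different non-backtracking walks in $B$, with the same first and last vertices, along each of which the indices strictly increase. Take such a pair of walks with least total length, allowing any ends and allowing one walk to be trivial. By minimality they form a cycle $C$. It has length at most $4M$ and consists of outer pairs. Each index occurs at most twice on $C$. Moreover, if $C$ is drawn as a circle, then the chords joining vertices of equal index do not cross.

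For each index $j$ that occurs, place $v_j$ inside the circle. For each subpath $xwx'$ of $C$ in which $w$ has index $j$, add the faces $v_jxw$ and $v_jwx'$. Two such subpaths with the same index are disjoint, by the definition of $B$. The result is a $2$-connected plane graph, and its remaining inner regions are bounded by cycles alternating between $E$ and $U_1$. Fill these regions, and the outside of $C$, using Claim~\ref{fill}. This gives a sphere contradicting~\eqref{nobridge}.
\end{poc}

\begin{claim}\label{poor}
Suppose that $|U_0|\le D/10$, that $v\in E\cup W$ is not rich, and that $i,j\in[3]$ are distinct. Then $\Omega(n^2)$ pairs $(x,z)\in V_i\times V_j$ satisfy $|N(vx)\cap N(vz)\cap E|\ge D$.
\end{claim}

\begin{poc}
For almost all $(x,z)$, at most $2\sqrt D$ vertices $w\in N(xz)$ are such that $N(wx)$ contains most of $V_i$. Otherwise $|N(xz)\cap N(xx')|\ge\sqrt D$ for at least half of all $x'\in V_i$, whereas $g$ and $a_i$ are not close. The same holds with $z$ and $V_j$ in place of $x$ and $V_i$. Since $v$ is not rich, a $1/4-o(1)$ proportion of the pairs $(x,z)$ have both of these properties, avoid $W$, and have both degrees in $Q_v$ below $D/10$. Fix such a pair.

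By~\eqref{overlap}, at least $3D/2$ vertices lie in two or more of $N(vx)$, $N(vz)$ and $N(xz)$. Discard those in $U_0\cup W$, the $Q_v$-neighbours of $x$ and $z$, and the at most $4\sqrt D$ vertices just described. At least $D$ vertices remain; let $w$ be one of them.

Suppose that $w\in N(xz)\cap N(vx)$. Then either $w\in E$, or $w\in U_i$ and $wx$ is not an outer pair. In both cases $N(wx)$ contains most of $V_i$, so $w$ was discarded. Similarly $w\notin N(xz)\cap N(vz)$. Hence $w\in N(vx)\cap N(vz)$. If $w$ were in $U$, one of $wx$ and $wz$ would be an edge of $Q_v$. So $w\in E$.
\end{poc}

We finish by applying Lemma~\ref{cover} in three cases. A vertex with an outer class has $\Omega(n^2)$ good pairs of colour $g$ in its link. So Lemma~\ref{cover} applies with $\Gamma=\{g\}$ if we can cover $E\cup W$ by disjoint spheres, each with a face of colour $g$, that have at most $\sqrt n$ vertices in total.

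\smallskip\noindent\textbf{Case 1: $|U_0|>D/10$.}
Here $E=\emptyset$ by \ref{S3}. Let $v\in W$. For each $w\in U_0$, at least $n/4$ vertices of $N(vw)$ are outer for $w$. By averaging, there is a good vertex $y$, avoiding any given bounded set, such that the path $vwy$ lies in the links of $\Omega(n)$ vertices from one class not containing $y$. Among a large constant number of choices of $w$, we find two paths $vwy$ and $vw'y'$, disjoint apart from $v$, that involve the same classes and lie in $\Omega(n)$ common links. As before, we close the path $ywvw'y'$ through the third class to get a double pyramid with a face of colour $g$. Doing this disjointly for each $v\in W$ covers $W$.

\smallskip\noindent\textbf{Case 2: $|U_0|\le D/10$ and every vertex of $E\cup W$ is rich.}
By Claim~\ref{fewrich}, $|E\cup W|\le4M$. For each $v\in E\cup W$, keep exactly $\lceil Dn/200\rceil$ edges of $Q_v$. Call a vertex \emph{heavy} if it has degree at least $n^{2/3}$ in one of these graphs. Delete the $o(n)$ pairs that join two heavy vertices.

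Let the vertices $v\in E\cup W$ take turns, each claiming an unclaimed heavy vertex of largest degree in its own graph $Q_v$. The vertices claimed by $v$ then account for at least a $1/4M$ proportion of the total $Q_v$-degree of the heavy vertices, minus at most $n$. Remove from $Q_v$ the heavy vertices claimed by others. At least $(Dn/200-o(n))/4M-n\ge3n$ edges remain.

Now choose a cycle of length $O(\log n)$ in each $Q_v$ in turn, disjoint from the earlier cycles. This is possible because the earlier cycles have $O(\log^2n)$ vertices, and those still present in $Q_v$ are not heavy, so they meet only $o(n)$ edges. Cone each cycle with its vertex $v$, and fill its other side using Claim~\ref{fill}. This covers $E\cup W$.

\smallskip\noindent\textbf{Case 3: $|U_0|\le D/10$ and some vertex of $E\cup W$ is not rich.}
By Claim~\ref{poor} we have $|E|\ge D$, so $U_0=\emptyset$. Every vertex outside $W$ now has an inner class, and we shall use $\Gamma=\{a_1,a_2,a_3\}$.

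We first cover $W$. Let $w\in W$. Among any four unused vertices of $E$, some two, $v$ and $v'$, are such that $N(vw)\cap N(v'w)$ contains $\Omega(n)$ vertices of one class. Take two such vertices $x$ and $x'$. Cone the cycle $vxv'x'$ with $w$, and fill its other side using Claim~\ref{fill}. Let $E'$ be the set of vertices of $E$ that are not rich and are still unused after doing this for all $w\in W$.

For each $j\in\{2,3\}$ and $v\in E'$, choose a pair $(x,z)\in V_1\times V_j$ as in Claim~\ref{poor}. Since $|E|=o(n)$, we can make all the chosen vertices distinct and unused. Define a graph $F_j$ on $E'$ by joining $v$ to every vertex of $N(vx)\cap N(vz)\cap E'$, and label these edges $(x,z)$. If an edge receives two labels, keep either one. By Claim~\ref{fewrich}, $F_j$ has minimum degree at least $D/2$. In a random bipartition of $E'$, both $F_2$ and $F_3$ have average degree at least $4$ on each side with high probability. So there are disjoint cycles $C_2\subset F_2$ and $C_3\subset F_3$ of length $O(\log n)$.

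On one side of $C_j$, join each edge to the first vertex of its label. On the other side, join each edge to the second vertex. A label occurs on at most two edges of $C_j$, and then on consecutive ones. So the two holes that remain are cycles alternating between $E$ and $U_1$, and between $E$ and $U_j$. Filling them by Claim~\ref{fill} gives a sphere with faces of colours $a_1$ and $a_j$. These two spheres, together with the spheres covering $W$, form a family $\FF$ to which Lemma~\ref{cover} applies.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The second half follows from Proposition~\ref{lower}. For the first half, consider the sequence of counterexamples from Section~\ref{s:bridges}. Take $\Gamma$ from Lemma~\ref{component}, and let $\FF$ consist of the spheres from Lemma~\ref{bridge} for the close pairs in $\Gamma$. Conditions (a) and (b) of Lemma~\ref{cover} hold. So, along a subsequence, (c) or (d) fails with some $\sigma=o(1)$.

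Suppose that (d) fails, so that a set $B$ of at least $(2/3-o(1))n$ vertices contains $o(n^2)$ green pairs. Let $A$ be its complement. Almost every vertex lies in at least $(1/3-o(1))n$ green pairs. Hence $|A|=(1/3+o(1))n$, and almost all pairs $ab$ with $a\in A$ and $b\in B$ are green. By \ref{G2}, almost all of them have $N(ab)\approx A$. Almost all pairs in $B$ have colours outside $\Gamma$, and these colours are not close to any colour in $\Gamma$. So Lemma~\ref{space} gives a spanning copy of $\Su$, a contradiction.

Suppose instead that (c) fails, so that some link has only $o(n^2)$ green pairs. Call every pair that is not green \emph{red}. This link has minimum degree at least $n/3$, so almost every vertex has both green degree and red degree at least $(1/3-o(1))n$. Following Goodman~\cite{goodman}, we count the triangles that are not monochromatic as half the sum, over all vertices, of the product of the two degrees. This shows that there are at most $(1/18+o(1))n^3$ monochromatic triangles.

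On the other hand, $\HH$ has at least $(1/18-o(1))n^3$ edges, and almost all of them are monochromatic triangles. So all these estimates are asymptotically tight, which gives three facts.
\begin{itemize}
\item Almost all monochromatic triangles are edges.
\item Almost every pair lies in $(1/3+o(1))n$ monochromatic triangles.
\item Almost every vertex $x$ has a \emph{minority colour}, red or green, in which its neighbourhood $K(x)$ has size $(1/3+o(1))n$.
\end{itemize}
Consider a pair $xx'$ for which the last two facts hold. If its colour is the minority colour of both ends, then $K(x)\approx K(x')$. If its colour is the minority colour of just one end, or of neither, then $|K(x)\cap K(x')|=o(n)$.

It follows that there are at most three sets $K_i$, of size $(1/3+o(1))n$, such that almost every $x$ has $K(x)\approx K_i$ for some $i$. Let $T_i$ be the set of such $x$. Almost all pairs $xx'$ in $T_i$ are of the first kind, so they satisfy $x'\in K(x)$. Hence $|T_i\setminus K_i|=o(n)$. As the sets $T_i$ cover almost all vertices, there are exactly three of them, and $T_i\approx K_i$.

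Thus almost all pairs inside $T_i$ have one colour, and almost all pairs leaving $T_i$ have the other. The inside colour is therefore the same for all three sets. Up to $o(n^3)$ exceptions, the monochromatic triangles, and so the edges of $\HH$, are the triples inside one $T_i$ and the triples meeting all three. Lemma~\ref{three} now gives a spanning copy of $\Su$, a final contradiction.
\end{proof}

\section{Conclusion}\label{s:conc}
Let $t(n,\Su)$ be the least minimum codegree that forces a spanning copy of $\Su$ in an $n$-vertex $3$-graph. Theorem~\ref{main} determines $t(n,\Su)-n/3$ up to an absolute constant factor. We have not optimised the constants, and our arguments do not identify the leading one.

\begin{problem}
Does $(t(n,\Su)-n/3)/\lambda$ converge, and does the limit depend on $\Su$?
\end{problem}

Proposition~\ref{lower} excludes all surfaces of Euler genus up to about $\lambda/50$ at once, but says nothing about larger genus. It therefore leaves open whether codegree $n/3+O(1)$ forces a spanning copy of \emph{some} surface.

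Finally, Conjecture~\ref{conj} is the case $r=3$ of~\cite[Conjecture 5.2]{GHMN}, which asserts that codegree above $n/r$ forces a spanning sphere in an $r$-graph. That conjecture is thus false as stated. Our construction does not affect its asymptotic form.

\end{document}
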